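\documentclass[letterpaper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\FG}{F_{\mathrm{GUE}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Tracy--Widom asymptotics for the gamma polymer\\ via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of O'Connell and Ortmann that the
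free energy of the polymer with gamma weights has Tracy--Widom fluctuations. One integration by
parts yields all moments of the partition function. The moment series diverges, but by homogeneity
it still determines the Laplace transform, which is an explicit determinant. The asymptotic
analysis uses only a circle and a vertical line, and gives an explicit range of shape parameters.
\end{abstract}

\section{Introduction}

Attach to the sites of $\{1,\dots,m\}\times\{1,\dots,n\}$ independent gamma variables $g_{ij}$,
each with density $g^{\gamma-1}e^{-g}/\Gamma(\gamma)$. The gamma, or strict-weak, polymer of
Sepp\"al\"ainen has partition function
\[
Z=Z_{m,n}=\sum_{1\le j_1\le\dots\le j_m\le n} g_{1j_1}g_{2j_2}\cdots g_{mj_m}.
\]
O'Connell and Ortmann \cite{OO} showed that $\ln Z$ has Tracy--Widom fluctuations when $\gamma$ is
small. They found the Laplace transform of $Z$ from the geometric RSK correspondence and the
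Plancherel theory of Whittaker functions \cite{COSZ,OSZ}. Independently, Corwin, Sepp\"al\"ainen
and Shen \cite{CSS} obtained it as a limit of a formula for geometric $q$-TASEP, and proved the
limit theorem when $m/n$ is large. The model is also a limit of the beta polymer, which Barraquand
and Corwin \cite{BaC} solved by the Bethe ansatz and nested contour integrals.

Here we prove the theorem directly from the definition of $Z$, with none of these tools and no
auxiliary model. We assume only classical facts about the gamma function and Fredholm determinants.
Write $\psi=\Gamma'/\Gamma$ and, for $c>1$,
\[
\mu(c)=\inf_{z>0}\big[c\psi(z+\gamma)-\psi(z)\big],\qquad
H_c(z)=\ln\Gamma(z)-c\ln\Gamma(z+\gamma)+\mu(c)z .
\]
The Tracy--Widom distribution function \cite{TW} is $\FG(r)=\det(I-K_{\Ai})_{L^2(r,\infty)}$, where
$K_{\Ai}(x,y)=\int_0^\infty\Ai(x+t)\Ai(y+t)\,dt$.

\begin{thm}\label{main}
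Let $m/n\to\alpha>0$, and put $c=1+\alpha$ and $c_n=(m+n-1)/n$. The infimum defining $\mu(c)$ is
attained at a single point $z^*$, and $\bar g:=-H_c'''(z^*)>0$. If
\begin{equation}\label{range}
0<\gamma\le\frac{(\sqrt c-1)^2}{3\sqrt c},
\end{equation}
then for every $r\in\rr$,
\[
\lim_{n\to\infty}\pp\left\{\frac{\ln Z_{m,n}-n\mu(c_n)}{n^{1/3}}\le r\right\}
=\FG\big((\bar g/2)^{-1/3}r\big).
\]
When $m=\alpha n+o(n^{1/3})$, the same holds with $\mu(c)$ in place of $\mu(c_n)$.
\end{thm}

Condition \eqref{range} holds for small $\gamma$ when $\alpha$ is fixed, and for large $\alpha$
when $\gamma$ is fixed. It thus covers the regimes of both \cite{OO} and \cite{CSS}.

\begin{rmk}
The August 2014 preprint of \cite{OO} has two misprints in its statement: $\psi'$ for $\psi$ in the
definition of $\mu$, and the exponent $3$ for $-1/3$. The constants above agree with \cite{CSS}.
That statement also centres by $n\mu(c)$, and its proof takes $m+n-1=\lceil cn\rceil$, a case
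included in the last sentence of Theorem~\ref{main}. For a general sequence with $m/n\to\alpha$ one
has to centre by $n\mu(c_n)$, since $\mu'(c)=\psi(z^*+\gamma)\ne0$ for small $\gamma$.
\end{rmk}

Several parts of the argument have precedents. The difference operator in \eqref{rec} is the dual
Toda Hamiltonian, which acts on the index of Whittaker functions (see \cite{BC}). The sum
\eqref{mom} is a degenerate form of Noumi's operator, which leads to Fredholm determinants in
\cite{BCGS}; see also \cite{BCR2}. Replacing a divergent moment series by Mellin--Barnes integrals
is the non-rigorous step of the replica method, carried out for this model in \cite{TLD}. The link
between finite and Fredholm determinants appears in \cite{BCR,OO,CC}, and a circle and a line serve
as contours in \cite{BaC}. A different integration by parts is used for concentration bounds in
\cite{NS}. What appears to be new is Proposition~\ref{commute}, which gives the recursion
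\eqref{rec} directly, and the observation that Watson's uniqueness theorem \cite{W} justifies the
replica summation for this model.

Section~\ref{sec:mom} computes the moments of $Z$, and Section~\ref{sec:FD} sums them to a Fredholm
determinant. Theorem~\ref{main} is deduced in Section~\ref{sec:asy}. Four elementary lemmas used
along the way are proved in Section~\ref{sec:lem}.

\section{Bidiagonal matrices, polymers and moments}\label{sec:mom}

Put $h=m+n-1$ and let $a\in(-\gamma,\infty)^n$. Under $\ee_a$, let $x_{tj}$ ($1\le t\le h$,
$1\le j\le n$) be independent gamma variables, $x_{tj}$ having shape $\gamma+a_j$. Let $S$ be the
$n\times n$ matrix with ones on the superdiagonal and zeros elsewhere, and set
\[
A=\diag(a_1,\dots,a_n),\quad X_t=\diag(x_{t1},\dots,x_{tn}),\quad B_t=X_t+S,\quad M=B_1\cdots B_h .
\]
Each term of the corner entry $M_{1n}$ takes an entry of $S$ from $n-1$ of the factors, and a
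diagonal entry from the other $m$. If the $i$th of these diagonal entries has index $j_i$, it comes
from factor number $i+j_i-1$. Hence $M_{1n}=Z$ for the weights $g_{ij}=x_{i+j-1,j}$. The model of
the introduction is the case $a=0$.

\begin{prop}\label{commute}
For each integer $k\ge0$, the matrix $\ee_a[Z^kM]$ commutes with $A+S$.
\end{prop}

\begin{proof}
Let $U_t=B_1\cdots B_t$ and $V_t=B_{t+1}\cdots B_h$. Since
$[A+S,B_t]=[A,S]+[S,X_t]=[\gamma I+A-X_t,S]$, we have
\[
[A+S,M]=\sum_{t=1}^h U_{t-1}\,[\gamma I+A-X_t,S]\,V_t .
\]
A gamma variable $x$ of shape $b$ satisfies $\ee[(b-x)f(x)]=-\ee[xf'(x)]$ for every polynomial $f$.
As $U_{t-1}$ and $V_t$ do not involve $X_t$, this gives
\begin{equation}\label{ibp}
\ee_a\big[Z^k[A+S,M]\big]=-\ee_a\Big[kZ^{k-1}\sum_{t=1}^h U_{t-1}[P_t,S]V_t\Big],
\end{equation}
where $P_t$ is diagonal with entries $p_{tj}=x_{tj}\,\partial Z/\partial x_{tj}$. We show that the
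sum on the right vanishes identically.

Let $u_t$ be the first row of $U_t$ and $v_t$ the last column of $V_t$. Then $Z=u_{t-1}B_tv_t$, so
$p_{tj}=x_{tj}u_{t-1}(j)v_t(j)$. Let $N_t$ be the strictly upper triangular part of the rank-one
matrix $Y_t=v_tu_t$. (Taking triangular parts is the usual device for Lax equations of Toda type.)
We claim that
\begin{equation}\label{lax}
B_tN_t-N_{t-1}B_t=[P_t,S].
\end{equation}
On and below the diagonal, both sides vanish. Above the superdiagonal, the right side vanishes and
the left side agrees with $B_tY_t-Y_{t-1}B_t=v_{t-1}u_t-v_{t-1}u_t=0$. At position $(j,j+1)$ the
left side is
\[
x_{tj}\,v_t(j)\,u_t(j+1)-v_{t-1}(j)\,u_{t-1}(j+1)\,x_{t,j+1}.
\]
Substituting $u_t(j+1)=u_{t-1}(j)+x_{t,j+1}u_{t-1}(j+1)$ and $v_{t-1}(j)=x_{tj}v_t(j)+v_t(j+1)$
leaves $p_{tj}-p_{t,j+1}$. This proves \eqref{lax}.

The sum in \eqref{ibp} therefore telescopes:
\[
\sum_{t=1}^h\big(U_tN_tV_t-U_{t-1}N_{t-1}V_{t-1}\big)=MN_h-N_0M .
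\]
Finally, $Y_h$ is supported on the last row and $Y_0$ on the first column, so $N_h=N_0=0$.
\end{proof}

Write $\Delta(a)=\prod_{i<j}(a_i-a_j)$ and
\begin{equation}\label{defF}
F(w)=\frac{\Gamma(w+\gamma)^h}{\prod_{j=1}^n\Gamma(w+1-a_j)} .
\end{equation}

\begin{prop}\label{moments}
Suppose that $a_i-a_j\notin\zz$ for $i\ne j$. Then, summing over $\nu\in\zz_{\ge0}^n$ with
$|\nu|=\nu_1+\dots+\nu_n$ fixed,
\begin{equation}\label{mom}
\frac{\ee_aZ^k}{k!}=\sum_{|\nu|=k}b_\nu,\qquad
b_\nu=\frac{\Delta(a+\nu)}{\Delta(a)}\prod_{j=1}^n\frac{F(a_j+\nu_j)}{F(a_j)} .
\end{equation}
\end{prop}

\begin{proof}
Let $Q=\ee_a[Z^lM]$. For $i<j$, Proposition~\ref{commute} says that
$(a_j-a_i)Q_{ij}=Q_{i+1,j}-Q_{i,j-1}$. This is the recursion for divided differences, so
$Q_{1n}=\sum_iQ_{ii}\big/\prod_{j\ne i}(a_i-a_j)$. Multiplying the density by
$M_{ii}=\prod_tx_{ti}$ raises $a_i$ by one, that is, $Q_{ii}=(\gamma+a_i)^h\,\ee_{a+e_i}Z^l$ with
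$e_i$ the $i$th unit vector. Thus
\begin{equation}\label{rec}
\ee_aZ^{l+1}=\sum_{i=1}^n\frac{(\gamma+a_i)^h}{\prod_{j\ne i}(a_i-a_j)}\,\ee_{a+e_i}Z^l .
\end{equation}

We prove by induction on $k$ that $\ee_aZ^{k+l}=k!\sum_{|\nu|=k}b_\nu\,\ee_{a+\nu}Z^l$ for all
$l\ge0$; the case $l=0$ is \eqref{mom}. This is trivial for $k=0$. Take the identity for $(k,l+1)$
and apply \eqref{rec} to each term. If $|\nu|=k+1$ and $y=a+\nu$, the resulting coefficient of
$k!\,\ee_yZ^l$ is
\[
\sum_{i:\,\nu_i\ge1}b_{\nu-e_i}\frac{(\gamma+y_i-1)^h}{\prod_{j\ne i}(y_i-1-y_j)}
=b_\nu\sum_{i=1}^n\frac{\prod_j(y_i-a_j)}{\prod_{j\ne i}(y_i-y_j)} .
\]
Here we used $(\gamma+w-1)^hF(w-1)=F(w)\prod_j(w-a_j)$, and the fact that terms with $\nu_i=0$
vanish on the right. The last sum adds up the residues of the rational function
$\prod_j(w-a_j)/(w-y_j)=1+|\nu|/w+O(w^{-2})$, so it equals $k+1$.
\end{proof}

\section{Fredholm determinant representation}\label{sec:FD}

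For a kernel $K$ on a contour $\mathcal C$ we write
\[
\det(I-K)_{\mathcal C}=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\mathcal C^k}
\det\big[K(v_j,v_l)\big]_{j,l=1}^k\prod_{j=1}^k\frac{dv_j}{2\pi\ii}.
\]
Circles are oriented anticlockwise and vertical lines upwards. The following is the formula of
\cite{OO,CSS}.

\begin{prop}\label{fred}
Let $m\ge2$, $s>0$, $0<\delta_1<\delta_2$ and $\delta_1+\delta_2<1$. Then
$\ee e^{-sZ}=\det(I-K)_{|v|=\delta_1}$, where
\[
K(v,v')=\frac1{2\pi\ii}\int_{\delta_2+\ii\rr}\frac{\pi}{\sin\pi(w-v)}\,\frac{G(w)}{G(v)}\,
\frac{dw}{w-v'},\qquad G(w)=\frac{s^w\,\Gamma(w+\gamma)^h}{\Gamma(w)^n}.
\]
\end{prop}

We shall compare the expansions of the two sides at $s=0$. Put $p=m-1=h-n\ge1$, and let $\Omega$ be
the sector $\{0<|s|<1,\ |\arg s|<p\pi/2\}$ on the Riemann surface of the logarithm. Let
$\mathcal A$ be the set of holomorphic functions $f$ on $\Omega$ for which there are a formal
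series $\hat f=\sum_jf_js^j$ and a constant $C$ with
\begin{equation}\label{gevrey}
\Big|f(s)-\sum_{j<k}f_js^j\Big|\le C^{k+1}\,k!^{\,p}\,|s|^k\qquad(k\ge0,\ s\in\Omega).
\end{equation}
The first lemma below is a form of Watson's theorem \cite{W}. Both are proved in
Section~\ref{sec:lem}.

\begin{lem}\label{watson}
The set $\mathcal A$ is an algebra, and $f\mapsto\hat f$ is an injective algebra homomorphism.
\end{lem}

\begin{lem}\label{decay}
There is $C=C(m,n,\gamma)$ such that, if all $|a_j|<1/2$, then for $x>0$ and $y\in\rr$,
\[
|F(x+\ii y)|\le C^{1+x}\,\Gamma(1+x)^p\,e^{-(p-1)\pi|y|/2}.
\]
\end{lem}

We now prove Proposition~\ref{fred}. Fix distinct reals $a_j$ with $|a_j|<\min(\gamma,\delta_1)$.
Since $\delta_1<1/2$, Proposition~\ref{moments} and Lemma~\ref{decay} apply. Constants $C$ do not
depend on $k$ or $s$, and may change from line to line.

\paragraph{Step 1:} The function $L(s)=\ee_ae^{-sZ}$ extends to an element of $\mathcal A$, with
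$\hat L=\sum_k(-s)^k\,\ee_aZ^k/k!$.

The sum $T=\sum_{i,j}g_{ij}$ is a gamma variable; call its shape $N$. For $\tau>0$, the law of the
array $g/\tau$ has density $\tau^Ne^{(1-\tau)T}$ with respect to that of $g$. As $Z$ is homogeneous
of degree $m$ in $g$,
\[
L(\tau^{-m})=\tau^N\ee_a\big[e^{-Z}e^{(1-\tau)T}\big],\qquad
\tau^{-mk}\,\ee_aZ^k=\tau^N\ee_a\big[Z^ke^{(1-\tau)T}\big].
\]
The right sides are holomorphic for $\Re\tau>0$. So the first identity continues $L$ analytically,
and the second persists there. For $s\in\Omega$ and $\tau=s^{-1/m}$ we have
$\Re\tau\ge\kappa|\tau|$, where $\kappa=\cos(p\pi/2m)>0$. Truncating the Taylor series of $e^{-Z}$
before degree $k$ makes an error of at most $Z^k/k!$, whence
\[
\Big|L(s)-\sum_{j<k}\frac{(-s)^j\,\ee_aZ^j}{j!}\Big|
\le\frac{|\tau|^N}{k!}\,\ee_a\big[Z^ke^{(1-\Re\tau)T}\big]
\le\kappa^{-N-mk}\,|s|^k\,\frac{\ee_aZ^k}{k!}.
\]
Since $Z\le T^m$, we have $\ee_aZ^k\le\Gamma(N+mk)/\Gamma(N)\le C^{k+1}k!^{\,m}$, and
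\eqref{gevrey} follows.

\paragraph{Step 2:} Let $q_l(w)=\prod_{j\ne l}(w-a_j)$ and define, for $1\le j,l\le n$,
\[
\phi_{jl}(w)=\frac{F(w)\,q_l(w)}{F(a_j)\,q_j(a_j)},\qquad
D_{jl}(s)=\delta_{jl}-\frac1{2\pi\ii}\int_{\delta_2+\ii\rr}
\frac{\pi\,s^{w-a_j}}{\sin\pi(w-a_j)}\,\phi_{jl}(w)\,dw .
\]
We claim that $D_{jl}\in\mathcal A$, with $\hat D_{jl}=\sum_{\nu\ge0}(-s)^\nu\phi_{jl}(a_j+\nu)$.

Write $y=\operatorname{Im}w$. For $|\arg s|<p\pi/2$, the modulus of $s^{w-a_j}$ is at most
$|s|^{\Re w-a_j}e^{p\pi|y|/2}$, and the sine grows like $e^{\pi|y|}$. By Lemma~\ref{decay} the
integrand is therefore $O(|y|^ne^{-\pi|y|/2})$ as $|y|\to\infty$, locally uniformly in $s$ and in
$\Re w>0$. So $D_{jl}$ is holomorphic for $|\arg s|<p\pi/2$, and we may move the contour to
$\Re w=a_j+k+\frac12$. The poles crossed give the terms $\nu=1,\dots,k$ of the series, and
$\delta_{jl}=\phi_{jl}(a_j)$ is the term $\nu=0$. For $s\in\Omega$, Lemma~\ref{decay} bounds both
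the remaining integral and the term $\nu=k$ by $C^{k+1}k!^{\,p}|s|^k$. This proves the claim.

\paragraph{Step 3:} We have $L(s)=\det[D_{jl}(s)]_{j,l=1}^n$ for all $s>0$.

The $q_l$ have degree $n-1$, so $\det[q_l(y_j)]$ is a constant multiple of $\Delta(y)$. At $y=a$ it
equals $\prod_jq_j(a_j)$. Hence $\det[\phi_{jl}(a_j+\nu_j)]=b_\nu$, and expanding row by row and
using \eqref{mom},
\[
\det[\hat D_{jl}]=\sum_{\nu\in\zz_{\ge0}^n}(-s)^{|\nu|}\,b_\nu=\hat L .
\]
Lemma~\ref{watson} gives $L=\det D$ on $\Omega$. Both sides are analytic on $(0,\infty)$, so they
agree there.

\paragraph{Step 4:} Let $K_a$ be the kernel $K$ with $G$ replaced by
\[
G_a(w)=s^wF(w)\prod_j(w-a_j)=\frac{s^w\,\Gamma(w+\gamma)^h}{\prod_j\Gamma(w-a_j)} .
\]
Then $K_a(v,v')=J(v,v')/G_a(v)$, where $J$ is holomorphic for $|v|,|v'|\le\delta_1$, because there
$\Re(w-v)$ and $\Re(w-v')$ lie in $(0,1)$. The poles of $1/G_a$ in $|v|\le\delta_1$ are the $a_j$,
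and they are simple. Also $D_{jl}=\delta_{jl}-J(a_j,a_l)/G_a'(a_j)$ by the definitions. Evaluating
each integral by residues turns the Fredholm series of $K_a$ into the expansion of $\det D$ in
principal minors of $I-D$. In particular its terms with $k>n$ vanish, and
\[
\ee_ae^{-sZ}=\det(I-K_a)_{|v|=\delta_1}.
\]
Now let $a\to0$. The left side tends to $\ee e^{-sZ}$, and $K_a\to K$ uniformly on the circle by
Lemma~\ref{decay} and dominated convergence. Proposition~\ref{fred} follows. \qed

\section{Asymptotics}\label{sec:asy}

We first locate the critical point. The two lemmas of this section are proved in
Section~\ref{sec:lem}.

\begin{lem}\label{crit}
The function $\rho(x)=\psi'(x)/\psi'(x+\gamma)$ maps $(0,\infty)$ onto $(1,\infty)$, with
$\rho'<0$ and $\rho(x)<(1+\gamma/x)^2$. For every $c>1$, the infimum defining $\mu(c)$ is attained
only at $\rho^{-1}(c)$, and at that point $H_c'=H_c''=0$ and $H_c'''<0$.
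\end{lem}

This gives the first assertion of Theorem~\ref{main}. It also shows that $\mu$ is smooth, so the
last assertion follows from the displayed limit. Assume \eqref{range} from now on. By the lemma,
$z^*<\gamma/(\sqrt c-1)$, and so
\begin{equation}\label{three}
\frac1{z^*}>\frac{\gamma}{z^*(z^*+\gamma)}>\frac{(\sqrt c-1)^2}{\gamma\sqrt c}\ge3 .
\end{equation}
Fix $r\in\rr$ and set
\[
z_n=\rho^{-1}(c_n),\quad \ep=(n\bar g/2)^{-1/3},\quad s=e^{-n\mu(c_n)-r/\ep},\quad
\delta_1=z_n-\ep,\quad\delta_2=z_n+\ep .
\]
Since $z_n\to z^*<1/3$, Proposition~\ref{fred} applies for large $n$.

\begin{prop}\label{limit}
With these choices, $\ee e^{-sZ}\to\FG(r)$ as $n\to\infty$.
\end{prop}

To deduce Theorem~\ref{main}, let $\mathcal E$ be a standard exponential variable independent of
$Z$. Then
\[
\ee e^{-sZ}=\pp\{sZ\le\mathcal E\}=\pp\big\{\ep(\ln Z-n\mu(c_n))-\ep\ln\mathcal E\le r\big\}.
\]
As $\ep\ln\mathcal E\to0$, the variable $\ep(\ln Z-n\mu(c_n))$ converges in law to $\FG$, as
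required.

We turn to Proposition~\ref{limit}. Near $z^*$ we have $\ln G(w)=-nH_{c_n}(w)-rw/\ep$. By
Lemma~\ref{crit} and Taylor's theorem,
\begin{equation}\label{taylor}
\ln G(z_n+\ep\zeta)-\ln G(z_n)\longrightarrow\zeta^3/3-r\zeta
\end{equation}
locally uniformly in $\zeta\in\mathbb C$, and hence together with derivatives. Parametrise the
circle and the line by
\[
v(\xi)=\delta_1e^{\ii\ep\xi/\delta_1}\quad(|\xi|<\pi\delta_1/\ep),\qquad
w(\eta)=\delta_2+\ii\ep\eta\quad(\eta\in\rr).
\]

\begin{lem}\label{descent}
There is a constant $C$ such that, for all large $n$ and all such $\eta$ and $\xi$,
\[
\text{\rm(i)}\quad\left|\frac{G(w(\eta))}{G(z_n)}\right|\le\frac C{1+\eta^2},\qquad\qquad
\text{\rm(ii)}\quad\left|\frac{G(z_n)}{G(v(\xi))}\right|\le Ce^{-2\xi^2/\pi^2}.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{limit}]
With $v=v(\xi)$, $v'=v(\xi')$ and $w=w(\eta)$,
\[
\ep K(v,v')=\frac1{2\pi}\int_\rr\frac{\pi\ep}{\sin\pi(w-v)}\cdot\frac{\ep}{w-v'}\cdot
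\frac{G(w)}{G(v)}\,d\eta .
\]
On the contours, $2\ep\le\Re(w-v)\le2z_n<2/3$, so $|\sin\pi(w-v)|\ge\sin\pi\Re(w-v)\ge2\ep$.
Likewise $|w-v'|\ge2\ep$. The first two factors of the integrand are thus bounded, and
Lemma~\ref{descent} gives $|\ep K(v,v')|\le Ce^{-2\xi^2/\pi^2}$. Moreover
$(v-z_n)/\ep\to-1+\ii\xi$ and $(w-z_n)/\ep=1+\ii\eta$. By \eqref{taylor} and dominated convergence,
$\ep K(v,v')\to K_\infty(-1+\ii\xi,-1+\ii\xi')$, where
\[
K_\infty(v,v')=\frac1{2\pi\ii}\int_{1+\ii\rr}\frac{e^{w^3/3-rw}}{e^{v^3/3-rv}}\,
\frac{dw}{(w-v)(w-v')} .
\]
We have $dv=\ii\ep\,e^{\ii\ep\xi/\delta_1}d\xi$. By Hadamard's inequality, the $k$th integrand of
the Fredholm series, in the variables $\xi_j$, is at most $C^kk^{k/2}\prod_je^{-2\xi_j^2/\pi^2}$.
Since $\sum_kC^kk^{k/2}/k!$ converges for every $C$, dominated convergence gives
$\ee e^{-sZ}\to\det(I-K_\infty)_{-1+\ii\rr}$.

To identify the limit, use $e^{-r(w-v)}/(w-v)=\int_r^\infty e^{-x(w-v)}dx$ to write
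$K_\infty(v,v')=\int_r^\infty R_1(v,x)R_2(x,v')\,dx$, with
\[
R_1(v,x)=e^{-v^3/3+xv},\qquad
R_2(x,v')=\frac1{2\pi\ii}\int_{1+\ii\rr}\frac{e^{w^3/3-xw}}{w-v'}\,dw .
\]
For $x>r$ and $v\in-1+\ii\rr$, both kernels are $O(e^{-x}/|v|)$, so they are Hilbert--Schmidt and
$\det(I-R_1R_2)=\det(I-R_2R_1)$. Finally, $1/(w-v)=\int_0^\infty e^{-t(w-v)}dt$ and
\[
\Ai(x)=\frac1{2\pi\ii}\int_{1+\ii\rr}e^{w^3/3-xw}\,dw
=\frac1{2\pi\ii}\int_{-1+\ii\rr}e^{-v^3/3+xv}\,dv
\]
show that $R_2R_1=K_{\Ai}$ on $L^2(r,\infty)$.
\end{proof}

\section{Proof of Lemmas}\label{sec:lem}

Weierstrass's product for $\Gamma$ gives, for $x>0$ and $y\in\rr$,
\begin{equation}\label{prod}
\psi'(x)=\sum_{k\ge0}\frac1{(x+k)^2},\qquad
\Lambda_y(x):=2\ln\left|\frac{\Gamma(x)}{\Gamma(x+\ii y)}\right|
=\sum_{k\ge0}\ln\Big(1+\frac{y^2}{(x+k)^2}\Big).
\end{equation}

\subsection{Proof of Lemma \ref{watson}}

Let $f,\tilde f\in\mathcal A$, with $k$th remainders $r_k,\tilde r_k$. We have
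$f_j=\lim_{s\to0}r_j/s^j$, so $\hat f$ is determined by $f$ and $|f_j|\le C^{j+1}j!^{\,p}$. The
$k$th remainder of $f\tilde f$ with respect to the product series is
$r_k\tilde f+\sum_{j<k}f_js^j\tilde r_{k-j}$. It satisfies \eqref{gevrey} because
$j!\,(k-j)!\le k!$. Sums are immediate.

Suppose $\hat f=0$. Then $E(t)=f(t^{-p})$ is holomorphic for $\Re t>1$, and
$|E(t)|\le C(Ck^p/|t|^p)^k$ for all $k$. Taking $k=\lfloor(eC)^{-1/p}|t|\rfloor$ shows that $E$
decays exponentially in $|t|$. Hence $x\mapsto\int_{2+\ii\rr}E(t)e^{xt}\,dt$ is real analytic on
$\rr$. It vanishes for $x<0$, as one sees by closing the contour to the right, so it vanishes
identically. By Fourier uniqueness $E=0$ on $2+\ii\rr$, and so $f=0$. \qed

\subsection{Proof of Lemma \ref{decay}}

Rotate the ray in Euler's integral through the angle $\pm\theta$, where $\theta=(1-1/h)\pi/2$. This
gives $|\Gamma(b+\ii y)|\le\Gamma(b)(\cos\theta)^{-b}e^{-\theta|y|}$ for $b>0$. For $b\ge1/2$,
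\eqref{prod} gives $\Lambda_y(b)\le\Lambda_y(1/2)=\ln\cosh\pi y\le\pi|y|$, that is,
$|\Gamma(b+\ii y)|\ge\Gamma(b)e^{-\pi|y|/2}$. Apply these bounds to the numerator and the
denominator of \eqref{defF}. As $h\theta-n\pi/2=(p-1)\pi/2$, we obtain
$|F(x+\ii y)|\le C^{1+x}F(x)e^{-(p-1)\pi|y|/2}$. Stirling's formula gives
$F(x)\le C^{1+x}\Gamma(1+x)^p$. \qed

\subsection{Proof of Lemma \ref{crit}}

For any bounded, strictly increasing function $\chi$ on $[x,\infty)$ we have
\begin{equation}\label{compare}
\sum_{k\ge0}\frac{\chi(x+k)}{(x+k)^2}<\rho(x)\sum_{k\ge0}\frac{\chi(x+\gamma+k)}{(x+\gamma+k)^2}.
\end{equation}
Indeed, the numbers $d_k=\rho(x)(x+\gamma+k)^{-2}-(x+k)^{-2}$ have sum zero. Since
$(x+k)/(x+\gamma+k)$ increases with $k$, there is $k_0$ such that $d_k<0$ exactly when $k<k_0$.
Therefore
\[
\sum_kd_k\,\chi(x+k)=\sum_kd_k\big(\chi(x+k)-\chi(x+k_0)\big)\ge0,
\]
and \eqref{compare} follows from $\chi(x+k)<\chi(x+\gamma+k)$.

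The choice $\chi(u)=-2/u$ gives $\psi''(x)<\rho(x)\psi''(x+\gamma)$. This says both that
$\rho'(x)<0$ and that $H_c'''(x)<0$ when $c=\rho(x)$. Termwise comparison in \eqref{prod} gives
$1<\rho(x)<(1+\gamma/x)^2$, and clearly $\rho(0+)=\infty$. Lastly, the derivative of
$c\psi(z+\gamma)-\psi(z)$ is $\psi'(z+\gamma)(c-\rho(z))$. So $\rho^{-1}(c)$ is the only minimiser,
and $H_c'=H_c''=0$ there. \qed

\subsection{Proof of Lemma \ref{descent}}

By \eqref{taylor}, the ratios $G(\delta_1)/G(z_n)$ and $G(\delta_2)/G(z_n)$ have positive limits.
It is therefore enough to compare $G$ on each contour with its value at $\delta_1$ or $\delta_2$.

\emph{(i)} For $y\ne0$, \eqref{compare} with $\chi(u)=u^2\ln(1+y^2/u^2)$ reads
$\Lambda_y(x)<\rho(x)\Lambda_y(x+\gamma)$. Put $\lambda=\frac n2\big(c_n-\rho(\delta_2)\big)$. Since
$c_n=\rho(z_n)$, we have $\lambda\ep^2\to|\rho'(z^*)|/\bar g>0$. Then
\[
\ln\left|\frac{G(\delta_2+\ii y)}{G(\delta_2)}\right|
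=\frac n2\big[\Lambda_y(\delta_2)-c_n\Lambda_y(\delta_2+\gamma)\big]
\le-\lambda\,\Lambda_y(\delta_2+\gamma)
\le-\lambda\ln\Big(1+\frac{y^2}{(\delta_2+\gamma)^2}\Big).
\]
Set $y=\ep\eta$ and use $(1+t)^\lambda\ge1+\lambda t$, which holds once $\lambda\ge1$.

\emph{(ii)} Write $x=\delta_1$ and $v=xe^{\ii\theta}$, and regard $R=\ln|G(v)|$ as a function of
$t=1-\cos\theta\in[0,2)$. We show that $R$ is convex. Both $\Re v$ and $|v+u|^2=(x+u)^2-2xut$ are
affine in $t$, so differentiating Weierstrass's product twice gives
\[
\frac{R''(t)}{2nx^2}=\sum_{k\ge0}\left[\frac{c_n(\gamma+k)^2}{|v+\gamma+k|^4}-\frac{k^2}{|v+k|^4}\right]
\ge\frac{\gamma^2\,c_n\psi'(x+\gamma)}{(x+\gamma)^2}-\frac{\pi^2}{6(1-x)^4}.
\]
Here we used $|v+u|\le x+u$ and $u/(x+u)\ge\gamma/(x+\gamma)$ for $u=\gamma+k$, and
$|v+k|\ge k(1-x)$ for $k\ge1$. As $n\to\infty$ we have $x\to z^*$ and
$c_n\psi'(x+\gamma)\to\psi'(z^*)>(z^*)^{-2}$. By \eqref{three}, the limit of the right side exceeds
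$9-\frac{\pi^2}6(\frac32)^4>0$. So $R$ is convex for large $n$.

Expanding in $\theta$ gives $R'(0)=-x(\ln G)'(x)-x^2(\ln G)''(x)$. By \eqref{taylor} at $\zeta=-1$,
we have $\ep(\ln G)'(x)\to1-r$ and $\ep^2(\ln G)''(x)\to-2$. Hence $R'(0)\ge x^2/\ep^2$ for large
$n$. With $\theta=\ep\xi/x$, convexity now yields
\[
R(t)-R(0)\ge\frac{x^2}{\ep^2}(1-\cos\theta)\ge\frac{2x^2\theta^2}{\pi^2\ep^2}=\frac{2\xi^2}{\pi^2},
\]
which proves (ii). \qed

\end{document}
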